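\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Focus-focus singularities of higher index in the Jaynes-Cummings-Gaudin model: a short proof by dressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babelon and Dou\c{c}ot computed the leading symplectic invariants and the monodromy of the singularities of Williamson type $(0,0,m)$ in the Jaynes-Cummings-Gaudin model with $2m-1$ spins. We give a short proof of their results. One linear interpolation problem for a quaternionic polynomial parametrizes the whole singular fiber and linearizes the normal flows on it. The invariants are read off at the points where this polynomial is diagonal.
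\end{abstract}

\tableofcontents

\section{Introduction}

Over its regular values, the proper moment map of a Liouville integrable system is a bundle of tori, whose geometry is recorded by the action variables. Near a singular fiber some actions acquire logarithmic terms. The logarithms are responsible for monodromy \cite{Dui}, and what remains after they are subtracted is a symplectic invariant \cite{San}.

We are concerned with the fiber of an equilibrium of Williamson type $(0,0,m)$, in dimension $4m$. By the normal form theorem \cite{Vey,Eli}, there are complex coordinates $z_j,y_j$ near such a point in which the fibration is defined by
\[
h_j=z_jy_j=K_j-iL_j,\qquad j=1,\dots,m .
\]
The real functions $K_j,L_j$ depend only on the conserved quantities, so their flows, the \emph{normal flows}, exist near the entire singular fiber. For $t\in\C^m$ we write $\phi_t$ for the time one flow of $\Re\sum_j t_jh_j$. Locally the system is a product of $m$ focus-focus singularities. Zung \cite{Zung} extended such product decompositions to whole fibers, topologically and up to finite coverings. They need not hold symplectically, as Dullin and V\~u Ng\d{o}c showed for hyperbolic points \cite{DV}.

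Babelon and Dou\c{c}ot \cite{BD} computed the obstruction for the Jaynes-Cummings-Gaudin model, in which $n$ spins of length $s$, with distinct real energies $\epsilon_j$, are coupled to an oscillator. An equilibrium $P_0$ of this model is specified by signs $e_j=\pm1$, or by the function
\[
a(\lambda)=2\lambda+\sum_{j=1}^n\frac{se_j}{\lambda-\epsilon_j}.
\]
Their results can be stated as follows.

\begin{theorem}
Let $n=2m-1$. The equilibrium $P_0$ has type $(0,0,m)$ exactly when the zeros $E_1,\bar E_1,\dots,E_m,\bar E_m$ of $a$ are simple and non-real, and this occurs for every $m$ and $s$. In that case the following holds, in the normal coordinates of Section \ref{s:near}.
\begin{enumerate}
\item[(i)] There is an explicit real analytic map $\Sigma$ from $(\CP)^m$ onto the fiber of $P_0$, injective on $(\C^*)^m$, such that
\begin{equation}\label{equiv}
\phi_t\Sigma(x)=\Sigma(e^{t_1}x_1,\dots,e^{t_m}x_m).
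\end{equation}
It sends each point of $\{0,\infty\}^m$ to $P_0$, and near each of them it is linear in normal coordinates.
\item[(ii)] For small $h$, the fiber over $h$ is regular exactly when $h_1\cdots h_m\ne0$. It is then a single torus, and a basis of action variables consists of the $L_j$ and of
\begin{equation}\label{action}
\cH^{(j)}=\frac1{2\pi}\Big(S^{(j)}(h)-\Re\,(h_j\log h_j-h_j)\Big),\qquad j=1,\dots,m .
\end{equation}
The functions $S^{(j)}$ are real analytic at $0$, and
\begin{gather}
S^{(j)}=\sum_{k=1}^m\big(K_k\log|R_{jk}|+L_k\arg R_{jk}\big)+O(|h|^2),\label{lead}\\
R_{jj}=-4i\,(E_j-\bar E_j)^2\,a'(E_j),\qquad
R_{jk}=\Big(\frac{E_k-\bar E_j}{E_k-E_j}\Big)^2\quad(k\ne j).\label{R}
\end{gather}
\item[(iii)] When $K_j+iL_j$ turns once counterclockwise around $0$, the action $\cH^{(j)}$ becomes $\cH^{(j)}+L_j$, and the other actions of the basis are unchanged.
\end{enumerate}
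\end{theorem}

The proof in \cite{BD} relies on the solitons of Yuzbashyan \cite{Yuz}, in the form given in \cite{BDsol}. One integrates the motion of separated variables on the degenerate spectral curve, solves their reality conditions, and expands three determinants asymptotically. For one spin, the invariants were computed in \cite{PV,ADH}, and the monodromy is obtained from the spectral curve in \cite{GSM}. Singular points over nodal spectral curves are studied in general in \cite{Izo}, and a degenerate two-spin fibration in \cite{EGMS}. We know of no other derivation of \eqref{R} for $m>1$.

Our proof uses no separated variables, spectral curve or determinant asymptotics. We write the Lax matrix on the singular fiber as $a\,U\sigma^zU^{-1}$, where $U(\lambda)$ is a quaternionic polynomial with prescribed kernels at the $E_j$. Reality is then automatic, \eqref{equiv} follows from the uniqueness of $U$, and \eqref{R} comes from the case where $U$ is diagonal. The device is the dressing method of Zakharov and Shabat \cite{ZS}, in the polynomial form of Neugebauer and Meinel \cite{NM}. The algebra is also classical: see \cite{Bol} for quaternionic interpolation and \cite{DHJ} for the factorization used in Section \ref{s:sol}. The normal coordinates come from \cite{BD12,BD}, and the regularization of the actions from \cite{San}. The proof of the theorem quotes only the normal form theorem and the Arnold-Liouville theorem.

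Section \ref{s:model} describes the model and produces the equilibria. Section \ref{s:near} sets up the normal flows. Section \ref{s:torus} proves (i), and Section \ref{s:periods} proves (ii) and (iii). The Appendix checks that the Taylor series of the $S^{(j)}$ are symplectic invariants, and that they forbid a product decomposition when $m>1$.

\section{The model and its equilibria}\label{s:model}

\subsection{Lax matrix and integrability}

A point of the phase space $\cM$ consists of $b\in\C$ and of $n$ vectors $\vec s_j\in\mathbb R^3$ of length $s$. With $s_j^\pm=s_j^x\pm is_j^y$, the brackets are $\{b,\bar b\}=i$, $\{s_j^z,s_j^\pm\}=\pm is_j^\pm$ and $\{s_j^+,s_j^-\}=2is_j^z$. A Hamiltonian $H$ acts by $\{H,\cdot\}$. We identify a point with its Lax matrix $\cL(\lambda)=\left(\begin{smallmatrix}A&B\\C&-A\end{smallmatrix}\right)$, where
\begin{equation}\label{ABC}
A=2\lambda+\sum_j\frac{s_j^z}{\lambda-\epsilon_j},\qquad
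B=2b+\sum_j\frac{s_j^-}{\lambda-\epsilon_j},\qquad
C=2\bar b+\sum_j\frac{s_j^+}{\lambda-\epsilon_j}.
\end{equation}
This matrix is Hermitian for real $\lambda$. The nonzero brackets of its entries are
\begin{gather*}
\{A(\nu),B(\lambda)\}=i\,\frac{B(\nu)-B(\lambda)}{\nu-\lambda},\qquad
\{A(\nu),C(\lambda)\}=-i\,\frac{C(\nu)-C(\lambda)}{\nu-\lambda},\\
\{B(\nu),C(\lambda)\}=2i\,\frac{A(\nu)-A(\lambda)}{\nu-\lambda}.
\end{gather*}
For $\Lambda=A^2+BC$, the Leibniz rule gives the Lax equation
\begin{equation}\label{lax}
\{\Lambda(\nu),\cL(\lambda)\}=\frac{i}{\lambda-\nu}\,[\cL(\nu),\cL(\lambda)].
\end{equation}
Hence the functions $H_1,\dots,H_{n+1}$ defined by
\begin{equation}\label{Lambda}
\Lambda(\lambda)=4\lambda^2+4H_{n+1}+\sum_j\frac{2H_j}{\lambda-\epsilon_j}+\sum_j\frac{s^2}{(\lambda-\epsilon_j)^2}
\end{equation}
commute. They form the moment map, which is proper because $H_{n+1}=b\bar b+\sum_js_j^z$ is.

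\subsection{Critical points}

The equilibria are the points $P_0$ where $b=0$ and $\vec s_j=(0,0,se_j)$, that is, where $\cL=a\sigma^z$ with $\sigma^z=\operatorname{diag}(1,-1)$. At $P_0$ the functions $B,C$ vanish to first order and $A-a$ to second order. The fiber of $P_0$ is $\cM_0=\{\Lambda=a^2\}$. We write
\[
a=2Q/\Pi,\qquad \Pi(\lambda)=\prod_{j=1}^n(\lambda-\epsilon_j),
\]
so that $Q$ is real and monic of degree $n+1=2m$.

The zeros of $Q$ can be made simple and non-real. Take $\epsilon_1<\dots<\epsilon_n$ with $\epsilon_1\le0\le\epsilon_n$, and $e_j=(-1)^{j-1}$. Then $a=2\lambda+sw$, where $w=\sum_je_j/(\lambda-\epsilon_j)$. As observed by Berrut \cite{Ber}, $w$ has no real zero. Indeed, the poles on each side of $\lambda$ contribute an alternating sum with the sign of its nearest term, and these two signs agree. So $|w|$ is bounded below on $[\epsilon_1,\epsilon_n]$, and outside this interval $w$ has the sign of $\lambda$. Thus $a$ has no real zero for large $s$. Its zeros are simple unless $s$ is one of the finitely many critical values of $-2\lambda/w$. The scaling $(\lambda,\epsilon_j,s)\to(r\lambda,r\epsilon_j,r^2s)$ then gives any value of $s$.

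\section{Near an unstable equilibrium}\label{s:near}

\subsection{Normal coordinates}

Linearized at $P_0$, equation \eqref{lax} gives
\[
\{\Lambda(\nu),C(\lambda)\}=\frac{2i}{\nu-\lambda}\big(a(\nu)C(\lambda)-a(\lambda)C(\nu)\big).
\]
A real zero $E$ of $a$ therefore yields an elliptic mode $C(E)$, and a multiple zero yields a Jordan block $C(E),C'(E)$. Neither occurs in type $(0,0,m)$. From now on the zeros are simple and non-real.

For zeros $E,E'$ we have $\{B(E),C(E')\}=2ia'(E)\delta_{EE'}$ at $P_0$, and $\overline{B(E)}=C(\bar E)$. So the first order parts of
\begin{equation}\label{zy}
z_j=\frac{iB(E_j)}{a'(E_j)},\qquad y_j=C(E_j)
\end{equation}
are coordinates on the tangent space, whose only nonzero brackets are $\{y_j,z_j\}=\{\bar y_j,\bar z_j\}=2$.

Put $f_j=i\Lambda(E_j)/a'(E_j)$. By \eqref{Lambda}, $\Pi\cdot(\Lambda-a^2)$ is a polynomial of degree less than $2m$. Lagrange interpolation at the zeros of $Q$ gives, for real $\nu$,
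\begin{equation}\label{interp}
\Lambda(\nu)-a(\nu)^2=\Re\sum_jt_j(\nu)f_j,\qquad t_j(\nu)=\frac{2ia(\nu)}{E_j-\nu}.
\end{equation}
Thus $f\in\C^m$ is obtained from the moment map by an invertible affine change, and the vectors $t(\nu)$ span $\C^m$ over $\mathbb R$. Since $A(E_j)$ vanishes to second order, the expansion of $f_j$ begins with $z_jy_j$. Hence $P_0$ has type $(0,0,m)$.

We now use Vey's theorem \cite{Vey}. \emph{If $d$ commuting real analytic functions near $0\in\mathbb R^{2d}$ begin with quadratic forms spanning a Cartan subalgebra of $\mathfrak{sp}(2d,\mathbb R)$, then an analytic symplectic change of coordinates, tangent to the identity, makes them analytic functions of these forms.} It provides a symplectic chart $\Phi$ around $P_0$, defined on a polydisc $D=\{|z_k|,|y_k|<\rho\}$. Its coordinates agree with \eqref{zy} to first order, and $f$ is an analytic function of $h=(z_ky_k)_k$ with $f=h+O(|h|^2)$.

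\subsection{Normal flows}

Inverting this relation defines $h$ near the whole of $\cM_0$. The fibers are compact, so the flows $\phi_t$ are complete. On $\cM_0$ we have $dh=df$, and \eqref{interp} shows that \emph{on $\cM_0$ the Hamiltonian $\Lambda(\nu)$ generates the normal flow in the direction $t(\nu)$}.

In the chart, $\phi_t$ is the linear map
\[
t\cdot(z,y)=(e^{t_k}z_k,\,e^{-t_k}y_k)_k .
\]
If $q$ and $t\cdot q$ lie in $D$, so does $(rt)\cdot q$ for $0\le r\le1$, and therefore
\begin{equation}\label{Phi}
\Phi(t\cdot q)=\phi_t\Phi(q).
\end{equation}
This formula extends $\Phi$ unambiguously to $N=\{|z_ky_k|<\rho^2\text{ for all }k\}$, the union of the orbits meeting $D$. The extension is a local analytic diffeomorphism which satisfies \eqref{Phi} and $h_k\circ\Phi=z_ky_k$. It is injective on $D$ but not on $N$.

\section{The singular torus}\label{s:torus}

\subsection{Solitons by interpolation}\label{s:sol}

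Write $u^*(\lambda)=\overline{u(\bar\lambda)}$. A \emph{quaternionic polynomial} is a matrix
\[
U=\begin{pmatrix}u&-v^*\\v&u^*\end{pmatrix},\qquad u,v\in\C[\lambda].
\]
These matrices form a real algebra. The determinant $uu^*+vv^*$ is a real polynomial, equal to $|u|^2+|v|^2$ on the real axis.

Let $x\in(\CP)^m$, and represent $x_j$ by a vector $\xi_j\in\C^2$, proportional to $(x_j,1)^T$ when $x_j$ is finite. The basic observation is the following.
\begin{equation}\label{unique}
\text{\emph{A quaternionic $V$ of degree $<m$ with $V(E_j)\xi_j=0$ for all $j$ is zero.}}
\end{equation}
Indeed, $\det V$ has degree at most $2m-2$ and vanishes at all the $E_j$ and $\bar E_j$. So $\det V=0$, and hence $V=0$.

The real linear map $V\mapsto(V(E_j)\xi_j)_j$ acts between spaces of dimension $4m$, so it is bijective. There is thus a unique monic quaternionic $U$ of degree $m$ with $U(E_j)\xi_j=0$, that is,
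\begin{equation}\label{kernel}
v^*(E_j)=x_ju(E_j),\qquad u^*(E_j)=-x_jv(E_j).
\end{equation}
It depends real analytically on $x$, and comparing zeros gives $\det U=Q$. We define $\Sigma(x)$ to be the matrix $\cL=a\,U\sigma^zU^{-1}$. Its entries are
\begin{equation}\label{hopf}
A=a-\frac{4vv^*}{\Pi},\qquad B=\frac{4uv^*}{\Pi},\qquad C=\frac{4u^*v}{\Pi}.
\end{equation}
Since $\deg v<m$, they have the form \eqref{ABC}. Also $\Lambda=a^2$, which forces the spins to have length $s$. So $\Sigma(x)\in\cM_0$. These are the solitons of \cite{Yuz,BD}: up to normalization, $u^*$, $v$ and $x_j$ are the $\mathcal P^-$, $\mathcal P^+$ and $X_j$ of \cite{BD}.

\paragraph{The flows.}
Fix a real $\nu$ distinct from the $\epsilon_j$, and move the vectors by $\dot\xi_j=\frac12t_j(\nu)\sigma^z\xi_j$, so that $\dot x_j=t_j(\nu)x_j$. Consider
\[
W(\lambda)=\frac{i}{\lambda-\nu}\Big(\cL(\nu)U(\lambda)-a(\nu)U(\lambda)\sigma^z\Big).
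\]
The bracket vanishes at $\lambda=\nu$, and $i\cL(\nu)$ and $i\sigma^z$ are quaternionic. So $W$ is a quaternionic polynomial of degree $<m$. Moreover
\[
W(E_j)\xi_j=-U(E_j)\dot\xi_j=\dot U(E_j)\xi_j ,
\]
and \eqref{unique} gives $\dot U=W$. Since $U\sigma^zU^{-1}$ commutes with $\cL$, it follows that
\[
\dot\cL(\lambda)=[WU^{-1},\cL](\lambda)=\frac{i}{\lambda-\nu}\,[\cL(\nu),\cL(\lambda)].
\]
By \eqref{lax} this is the flow of $\Lambda(\nu)$, which is the normal flow in the direction $t(\nu)$. These directions span $\C^m$, so \eqref{equiv} holds.

\paragraph{Surjectivity.}
For $\cL\in\cM_0$, the polynomial matrix $G=\frac14\Pi\,(a+\cL)$ has determinant $0$ and trace $Q$, and it is Hermitian on the real axis. Its columns are polynomial multiples of one vector $(u_0,v_0)^T$ with coprime entries. By Hermitian symmetry, $G=d\,(u_0,v_0)^T(u_0^*,v_0^*)$ for a polynomial $d$. The trace shows that $d>0$ on the real axis, so $d=gg^*$ for a polynomial $g$. With $(u,v)=g\,(u_0,v_0)$ we obtain \eqref{hopf} and $\det U=Q$. The first formula of \eqref{hopf} gives $\deg v<m$, so $U$ is monic of degree $m$ for a suitable constant phase of $g$. Each $U(E_j)$ has a kernel, which defines $x_j$, and $\cL=\Sigma(x)$.

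\paragraph{Injectivity on $(\C^*)^m$.}
The matrix $U(E_j)$ is nonzero because $\det U$ has simple zeros. If $x_j\ne0,\infty$, then by \eqref{kernel} neither of its columns vanishes. So for $x\in(\C^*)^m$, the polynomials $u,v$ have no common zero among the zeros of $Q=uu^*+vv^*$, and are coprime. They are then determined by $v/u=C/(a+A)$, and they determine $x$.

\subsection{Solitons and the tangent cone}

For $I\subset\{1,\dots,m\}$, take the chart of $(\CP)^m$ with coordinates $\eta_k=1/x_k$ for $k\in I$ and $\eta_k=x_k$ for $k\notin I$. At $\eta=0$ the solution of \eqref{kernel} is diagonal:
\[
v=0,\qquad u=u_I=\prod_{k\in I}(\lambda-E_k)\prod_{k\notin I}(\lambda-\bar E_k).
\]
So $\Sigma=P_0$ there. We claim that $\Sigma(x)=\Phi(z,y)$ throughout the chart, where
\begin{equation}\label{match}
\begin{aligned}
(z_k,y_k)&=(\kappa_k^Ix_k,\,0),&\qquad\kappa_k^I&=\frac{4i\,u_I(E_k)^2}{a'(E_k)\Pi(E_k)}&\qquad&(k\notin I),\\
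(z_k,y_k)&=(0,\,\kappa_k^I/x_k),&\kappa_k^I&=-\frac{4\,u_I^*(E_k)^2}{\Pi(E_k)}&&(k\in I).
\end{aligned}
\end{equation}

By \eqref{equiv} and \eqref{Phi}, it suffices to treat small $\eta$, where the normal coordinates of $\Sigma(x)$ are smooth functions of $\eta$. The contraction $\eta\to e^{-r}\eta$, $r\ge0$, is a normal flow. It multiplies by $e^r$ the coordinates which \eqref{match} asserts to be zero. These stay bounded, so they do vanish. It multiplies the other coordinates by $e^{-r}$. These are thus homogeneous of degree one and differentiable at $0$, hence linear, and they can be computed to first order from \eqref{zy}. Now \eqref{kernel} and \eqref{hopf} give
\[
B(E_k)=\frac{4x_k\,u(E_k)^2}{\Pi(E_k)}\quad(k\notin I),\qquad
C(E_k)=-\frac{4\,u^*(E_k)^2}{x_k\,\Pi(E_k)}\quad(k\in I),
\]
and to first order we may replace $u$ by $u_I$. This proves \eqref{match} and completes the proof of (i).

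The constants \eqref{R} appear on comparing $I=\emptyset$ with $I=\{j\}$. We have
\[
u_{\{j\}}=\frac{\lambda-E_j}{\lambda-\bar E_j}\,u_\emptyset,\qquad
u_\emptyset u_{\{j\}}^*=\frac{\lambda-\bar E_j}{\lambda-E_j}\,Q .
\]
At $E_j$ the second polynomial takes the value $\frac12(E_j-\bar E_j)a'(E_j)\Pi(E_j)$. Therefore
\begin{equation}\label{kappa}
\kappa_j^\emptyset\,\kappa_j^{\{j\}}=R_{jj},\qquad \kappa_k^\emptyset/\kappa_k^{\{j\}}=R_{jk}\quad(k\ne j).
\end{equation}

\section{Periods, invariants and monodromy}\label{s:periods}

\subsection{Periodic flows}

The $2^m$ charts cover $(\CP)^m$ and $\Sigma$ is onto, so the open set $\Phi(N)$ contains $\cM_0$. By properness it contains all nearby fibers. Hence a small $h$ is a regular value exactly when all $h_k\ne0$. Its fiber is then the image of the single orbit $\{z_ky_k=h_k\}$, so it is a torus $\C^m/\Gamma_h$. The period lattice $\Gamma_h$ contains the vectors $2\pi i\delta_j$, where $\delta_1,\dots,\delta_m$ is the standard basis of $\C^m$.

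To find the other periods, let $p(h)\in N$ have coordinates $(z_k,y_k)=(1,h_k)$. Let $p_j(h)$ be the same point with its $j$th pair replaced by $(h_j,1)$. By \eqref{match},
\begin{align*}
\Phi(p(0))&=\Sigma(x),& x_k&=1/\kappa_k^\emptyset,\\
\Phi(p_j(0))&=\Sigma(x'),& x'_k&=1/\kappa_k^{\{j\}}\ \ (k\ne j),\qquad x'_j=\kappa_j^{\{j\}} .
\end{align*}
By \eqref{kappa}, $x'_k=R_{jk}x_k$ for every $k$. So \eqref{equiv} shows that the equation
\begin{equation}\label{tau}
\Phi(p_j(h))=\phi_{\tau}\Phi(p(h))
\end{equation}
has at $h=0$ the solution $\tau_k=\log R_{jk}$. The map $(t,h)\mapsto\phi_t\Phi(p(h))=\Phi(t\cdot p(h))$ is a local analytic diffeomorphism, also at $h=0$. Hence this solution extends to a real analytic solution $\tau^{(j)}(h)$ near $0$.

On the other hand, $p_j(h)=(\delta_j\log h_j)\cdot p(h)$ when $h_j\ne0$. Comparing with \eqref{tau}, we obtain the periods
\begin{equation}\label{T}
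T^{(j)}=\tau^{(j)}(h)-\delta_j\log h_j\in\Gamma_h,\qquad \tau^{(j)}_k(0)=\log R_{jk}.
\end{equation}

For small regular $h$, the $T^{(j)}$ and the $2\pi i\delta_j$ form a basis of $\Gamma_h$. Indeed, the vectors $\Re T^{(j)}=-\delta_j\log|h_j|+O(1)$ form a basis of $\mathbb R^m$. Subtracting integer multiples of the $T^{(j)}$, we can therefore reduce any $t\in\Gamma_h$ so that $|\Re t_k|\le-\frac12\log|h_k|+O(1)$ for all $k$. Let $q$ have coordinates $z_k=y_k=\sqrt{h_k}$. The two points $(\pm t/2)\cdot q$ have the same image under $\Phi$. Their coordinates are $O(|h_k|^{1/4})$, so they lie in $D$, where $\Phi$ is injective. Hence they coincide, and $t\in2\pi i\mathbb Z^m$.

\subsection{Action variables and their leading terms}

By the Arnold-Liouville theorem (see \cite{Dui}), a continuously varying period $T\in\Gamma_h$ gives a closed form $\frac1{2\pi}\Re\sum_kT_k\,dh_k$, and the local primitives of these forms are the action variables. The period $2\pi i\delta_j$ gives $dL_j$. The period $T^{(j)}$ gives
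\[
2\pi\,d\cH^{(j)}=\Re\sum_k\tau_k^{(j)}dh_k-\Re\,(\log h_j\,dh_j).
\]
The last term is closed. So the first term is closed too, and it is analytic at $0$. Call $S^{(j)}$ its primitive vanishing at $0$. This gives \eqref{action}, and \eqref{T} gives \eqref{lead}, which proves (ii).

In the notation of \cite{BD}, one has $c_j=\bar h_j$, $\rho_1e^{i\gamma_1}=\overline{R_{11}}$, $\rho^{(1)}_{zk}=1/R_{1k}$ and $2\pi(\alpha_k+i\beta_k)=T^{(1)}_k$. For one spin with $s=1$ and $\epsilon_1=0$, we get $E_1=i/\sqrt2$ and $R_{11}=32i$. So $S^{(1)}$ begins with $5\log2\;K_1+\frac\pi2L_1$, in agreement with \cite{PV}.

\subsection{Monodromy}

Near $0$ the regular values form a product of $m$ punctured discs, whose fundamental group is $\mathbb Z^m$. Along the $j$th generator, $\bar h_j=K_j+iL_j$ turns once counterclockwise, so $\log h_j$ decreases by $2\pi i$. Every other term in \eqref{action} returns to its initial value. Hence $\cH^{(j)}$ increases by $\Re(ih_j)=L_j$, and the other actions are unchanged. This proves (iii). \qed

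\section{Appendix: Invariance of the Taylor series}

That the $S^{(j)}$ have an intrinsic meaning is shown in \cite{San} for $m=1$ and in \cite{BD} in general. Here is a short verification.

Consider a second system, marked by primes, with an equilibrium of type $(0,0,m)$ and actions of the form \eqref{action}, the $S'^{(j)}$ being smooth. Suppose that a fiber preserving symplectomorphism identifies neighborhoods of the two singular fibers and matches the equilibria. It induces a local diffeomorphism $h\mapsto h'$, since both moment maps have smooth sections. Its differential at $P_0$ conjugates the linearized actions of $\C^m$, so it permutes their weights $\pm t_k,\pm\bar t_k$. We may relabel the pairs $(z_k',y_k')$, and replace any of them by $(\bar z_k',\bar y_k')$ or $(y_k',-z_k')$. These changes preserve the form \eqref{action}, up to the signs of the actions. After making them, we have $h'=h+O(|h|^2)$.

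Let $h=r\zeta$ with all $\zeta_k\ne0$, and let $r\to0^+$. Both $d\cH^{(k)}$ and $d\cH'^{(k)}$ equal $-\frac{\log r}{2\pi}\,dK_k+O(1)$. The two systems have the same lattice of differentials of actions, and the bounded elements of this lattice are the integer combinations of the $dL_k$. Applied to $dL_j'$, this gives $L_j'=L_j$. Applied to $d\cH'^{(j)}-d\cH^{(j)}$, it gives integers $n_k$ such that
\[
\log|h_j|\;d(K_j'-K_j)=dS'^{(j)}-dS^{(j)}-\Re\Big(\log\frac{h_j'}{h_j}\,dh_j'\Big)-2\pi\sum_kn_k\,dL_k .
\]
The coefficients on the right are smooth in $r\ge0$. If $g(r)$ and $g(r)\log r$ are both smooth at $0$, then $g$ vanishes to infinite order. So $K_j'-K_j$ vanishes to infinite order along a dense set of rays, hence at $0$. Both logarithmic terms then vanish to infinite order along the rays. Thus $S'^{(j)}$ and $S^{(j)}$ have the same Taylor series, modulo integer combinations of the $2\pi L_k$.

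For a direct product of $m$ four dimensional systems, each with one focus-focus point on its singular fiber, the actions have the form \eqref{action} with $S'^{(j)}$ depending only on $h_j'$ \cite{San}. In our model, $\partial S^{(j)}/\partial K_k(0)=\log|R_{jk}|$ is nonzero for all $k\ne j$, because $E_j$ and $E_k$ are non-real. So for $m>1$ the singularity is never symplectically such a product.

\end{document}
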